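# The Window Size Needed to Decode Spatially Coupled Codes

Claude

*Autonomous unpublished manuscript*

**Abstract**—A windowed decoder processes $W$ consecutive sections of a spatially coupled code at a time. Iyengar, Siegel, Urbanke and Wolf showed that, on the binary erasure channel, its threshold approaches the belief propagation (BP) threshold at least exponentially fast in $W$. We determine the gap between the two thresholds up to a constant factor. For a target erasure rate $\delta$, it is of order $(W+\ln\frac1\delta)^{\kappa}e^{-\lambda W}$, where $\lambda$ and $\kappa$ are explicit functions of the ensemble parameters and the BP threshold. This gives the smallest usable window up to an additive constant. We also prove that the windowed threshold converges to the BP threshold on every strictly ordered family of binary memoryless symmetric channels, for every fixed coupling length. On these channels we find the dependence of the window size on $\delta$, again up to an additive constant.

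**Index Terms**—Low-density parity-check codes, belief propagation, spatial coupling, windowed decoding, density evolution.

## I. Introduction

Convolutional low-density parity-check codes were introduced by Felström and Zigangirov [2], and their thresholds were found to be close to capacity in [3]. Kudekar, Richardson and Urbanke explained this for the binary erasure channel (BEC) in [4]: coupling raises the belief propagation (BP) threshold to essentially the MAP threshold of the underlying ensemble. Threshold saturation was proved for binary memoryless symmetric (BMS) channels in [5], [6].

These gains require long chains, and decoding a whole chain at once has a large latency. A *windowed decoder* (WD) runs BP on $W$ sections, fixes the first of them, and moves on [7]. The basic guarantee for this decoder is due to Iyengar, Siegel, Urbanke and Wolf [1]. For the BEC, a small target erasure rate $\delta$ and large $W$, they proved

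$$
\epsilon^{\rm WD}\ge\Big(1-\tfrac{d_ld_r}{2}\delta^{\frac{d_l-2}{d_l-1}}\Big)\Big(\epsilon^{\rm BP}-e^{-\frac1{\mathsf B}\left(\frac{W}{\gamma-1}-\mathsf A\ln\ln\frac{\mathsf D}{\delta}-\mathsf C\right)}\Big),\tag{1}
$$

where $\mathsf A,\dots,\mathsf D$ depend on the degrees $d_l,d_r$ and the coupling length $\gamma$. They noted that the bound is loose, and they left other channels as an open problem.

Later work has studied the decoding wave and its speed under BP [8], [9] and under WD [10], finite-length scaling [11], and numerical WD thresholds on the Gaussian channel [12]. To our knowledge, (1) has remained the best bound on the WD threshold. We know of no matching converse, and of no proof that the WD threshold converges to the BP threshold on general BMS channels.

We provide both. On the BEC we find the order of $\epsilon^{\rm BP}-\epsilon^{\rm WD}$, uniformly in $W$ and $\delta$. On general BMS channels we show that the gap tends to zero and that the necessary window size grows as an explicit multiple of $\ln\ln\frac1\delta$.

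Section II recalls the ensemble. Section III describes the decoder and states the two theorems, which are proved in Section IV and the appendices. Section V evaluates the exponents, and Section VI concludes.

## II. Spatially Coupled Codes

The $(d_l,d_r,\gamma,L)$ ensemble of [4] has $L$ sections, each with $M$ variable nodes of degree $d_l$. Check nodes have degree $d_r$. An edge leaving section $i$ goes to one of the check sections $i,\dots,i+\gamma-1$, chosen uniformly. We assume $d_r>d_l\ge3$ and $\gamma\ge2$, let $M\to\infty$, and write

$$p=d_l-1,\qquad q=d_r-1,\qquad r=\gamma-1 .$$

For sequences indexed by $\mathbb Z$, put $(Ax)_i=\frac1\gamma\sum_{k=0}^{r}x_{i-k}$ and $(A^*x)_i=\frac1\gamma\sum_{k=0}^{r}x_{i+k}$. The operator $K=A^*A$ is convolution with $K_k=(\gamma-|k|)/\gamma^2$, $|k|\le r$. It multiplies the sequence $e^{\mu i}$ by

$$\hat K(\mu)=\Big(\frac{\sinh(\gamma\mu/2)}{\gamma\sinh(\mu/2)}\Big)^2 ,$$

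which increases strictly from $1$ to $\infty$ on $[0,\infty)$.

### BP Performance

We use the standard theory of symmetric densities [13, Ch. 4]. A density $\mathsf x$ is the law of a log-likelihood ratio $X$, and $D=|\tanh(X/2)|$. The perfect and useless channels are denoted $\mathsf 0$ and $\mathsf 1$. We write $\mathsf x\preceq\mathsf y$ if $\mathsf y$ is degraded with respect to $\mathsf x$, and $\mathsf x\prec\mathsf y$ if also $\mathsf x\ne\mathsf y$.

Densities form a compact space under weak convergence, the order is closed, and monotone sequences converge. The variable and check operations $\circledast$ and $\boxast$ are bilinear, continuous and monotone. The Bhattacharyya parameter $\mathfrak B(\mathsf x)=\mathbb E e^{-X/2}=\mathbb E\sqrt{1-D^2}$ is linear, continuous, monotone, and multiplicative under $\circledast$. It satisfies $\mathfrak B(\mathsf x)\le\mathfrak B(\mathsf x\boxast\mathsf y)\le\mathfrak B(\mathsf x)+\mathfrak B(\mathsf y)$.

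A *constellation* is a sequence of densities indexed by $\mathbb Z$. On the channel $\mathsf c$, one step of density evolution (DE) is

$$T_{\mathsf c}(\mathsf x)=\mathsf c\circledast\big(A^*((A\mathsf x)^{\boxast q})\big)^{\circledast p}.$$

This map is monotone and commutes with shifts and reflections. With $\beta_i=\max_{|k|\le r}\mathfrak B(\mathsf x_{i+k})$, the properties of $\mathfrak B$ give

$$\mathfrak B(\mathsf c)\,(\beta_i/\gamma^2)^p\le\mathfrak B(T_{\mathsf c}(\mathsf x)_i)\le(q\beta_i)^p.\tag{2}$$

We fix $\eta=1/(eq^2)$, so that $(q\beta)^p<\beta$ for $0<\beta\le\eta$.

On the BEC, densities are identified with erasure probabilities, and $T_\epsilon=\epsilon g$, where

$$g(x)=(A^*Q(Ax))^p,\qquad Q(y)=1-(1-y)^q .$$

**Definition 1 (BP Threshold).** Start from $\mathsf 1$ on sections $1,\dots,L$ and $\mathsf 0$ elsewhere, and repeatedly update sections $1,\dots,L$ by $T_{\mathsf c}$. BP *succeeds* if the limit is $\mathsf 0$. For a family $\{\mathsf c_h\}$, indexed by an interval and strictly ordered by degradation, $h^{\rm BP}$ is the supremum of those $h$ for which BP succeeds for every $L$. □

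Success for $L+1$ implies success for $L$, so $h^{\rm BP}$ is the limit of the finite-chain thresholds, as in [1]. For the BEC we denote it by $\epsilon_{\rm c}$. It is known that $\epsilon_{\rm c}<1$ [4].

Let $f(y)=\epsilon Q(y)^p$ be the uncoupled recursion and $\epsilon_0$ its threshold. We use the following facts [4, App. II].

- If $\epsilon\le\epsilon_0$, then $f(y)\le y$ on $[0,1]$.
- If $\epsilon_0<\epsilon<1$, then $f$ has exactly two positive fixed points $y_u<y_s$. The inequality $f(y)>y$ holds exactly between them, and $\sigma_\epsilon=f'(y_s)\in(0,1)$.

In the second case, define $\lambda_\epsilon>0$ by

$$\sigma_\epsilon\hat K(\lambda_\epsilon)=1 .$$

Both $y_s$ and $\lambda_\epsilon$ are smooth in $\epsilon$. Lemma 11 will show that $\epsilon_{\rm c}>\epsilon_0$, so we may set

$$y_{\rm c}=y_s(\epsilon_{\rm c}),\qquad\lambda=\lambda_{\epsilon_{\rm c}},\qquad\kappa=\frac{\lambda(\gamma-1)}{\ln(d_l-1)} .$$

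## III. Windowed Decoding

### A. Density Evolution

As in [1], the decoder iterates to convergence in each window, and it is judged on an infinite chain, which is the worst case.

**Definition 2 (WD Forward DE).** Let $\mathsf z_j=\mathsf 0$ for $j\le0$. For $j=1,2,\dots$, start from the constellation equal to $\mathsf z_i$ for $i<j$ and to $\mathsf 1$ for $i\ge j$. Repeatedly update sections $j,\dots,j+W-1$ by $T_{\mathsf c}$. The iterates decrease to a limit $\mathsf Y_{\{j\}}$, the *$j$th window fixed point*. Its entry in section $j$ is $\mathsf z_j$. □

By induction on $j$, the sequence $\mathsf z_j$ is nondecreasing. Every iterate in window $j$ is then nondecreasing in the section index, because its $j$th entry is $\succeq\mathsf z_j\succeq\mathsf z_{j-1}$. Hence $\mathsf Y_{\{j\}}$ is nondecreasing too.

*Discussion:* Keeping the messages from one window to the next changes nothing. Every iterate in window $j$ dominates $\mathsf Y_{\{j+1\}}$, by induction, and hence so does $\mathsf Y_{\{j\}}$. Starting window $j+1$ from $\mathsf Y_{\{j\}}$ therefore gives the same limit. Our converse results apply to that decoder as well. □

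**Definition 3 (WD Threshold).** Let $\hat x=\sup_j\mathfrak B(\mathsf z_j)$. The WD *meets the target* $\delta$ if $\hat x\le\delta$. The threshold $h^{\rm WD}(W,\delta)$ is the supremum of the channel parameters for which it does so. □

For the BEC, this is the threshold $\epsilon^{\rm WD}(W,\delta)$ of [1].

### B. Asymptotic Performance

For $0<x\le1$, define

$$\Lambda(x)=\frac{\gamma-1}{\ln(d_l-1)}\,\ln\ln\frac ex .$$

**Theorem 4 (Erasure Channel).** *Fix $\bar\delta<y_{\rm c}$. There are constants $c,C>0$, depending only on $d_l,d_r,\gamma$ and $\bar\delta$, such that the following hold for all $W\ge1$ and $0<\delta\le\bar\delta$.*

*(a) Let $\epsilon=\epsilon_{\rm c}-\Delta$ with $0<\Delta\le\epsilon_{\rm c}/2$, and put*

$$W_0=\frac1\lambda\ln\frac1\Delta+\Lambda(\delta\Delta).$$

*The WD meets the target $\delta$ if $W\ge W_0+C$, and misses it if $W\le W_0-C$.*

*(b) With $\Gamma=(W+\ln\frac1\delta)^\kappa e^{-\lambda W}$,*

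$$c\min\{1,\Gamma\}\le\epsilon_{\rm c}-\epsilon^{\rm WD}(W,\delta)\le C\,\Gamma .$$

For fixed $\delta$, the gap is thus of order $W^\kappa e^{-\lambda W}$. The first factor in (1) can be made negligible by applying (1) with a smaller target, but the exponent $1/(\mathsf Br)$ remains. That exponent is always smaller than $\lambda$, as we check in Section V.

The range of $\delta$ cannot be extended beyond $y_{\rm c}$. Indeed, a window fixed point satisfies $Y_i\le f(Y_{i+r})$ inside the window. So if $\delta>y_{\rm c}$, then $\epsilon^{\rm WD}>\epsilon_{\rm c}$ for large $W$.

**Theorem 5 (BMS Channels).** *Let $\mathsf c\ne\mathsf 0$ be a BMS channel.*

*(a) Suppose that $\mathsf c\prec\mathsf c'$ and that BP succeeds on $\mathsf c'$ for every $L$. There is a constant $C$, depending on the ensemble and the two channels, with the following property. For every $\delta\in(0,1]$, the WD on $\mathsf c$ meets the target $\delta$ if $W\ge\Lambda(\delta)+C$, and misses it if $W\le\Lambda(\delta)-C$.*

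*(b) If $\hat x\le\eta$ for some $W$, then BP succeeds on $\mathsf c$ for every $L$.*

*Consequently, for every strictly ordered family and every $0<\delta\le\eta$,*

$$\lim_{W\to\infty}h^{\rm WD}(W,\delta)=h^{\rm BP}.$$

No smoothness of the family is assumed, and nothing is assumed about the fixed points of uncoupled DE. Kumar et al. [6] proved that, below the potential threshold, BP succeeds for every $L$ once $\gamma$ is large enough. By Theorem 5, this threshold saturation also holds under windowed decoding, with a window size independent of $L$.

## IV. Performance Analysis

A window fixed point near the threshold has three parts: a doubly exponential tail on the left, a transition of bounded width, and a plateau. We first measure the tail, for all channels. We then measure the plateau on the BEC, and finally treat general channels.

The letters $c$ and $C$ denote positive constants that may change from line to line. On the BEC they depend only on the ensemble and $\bar\delta$.

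### A. Window Fixed Points

We call $\mathsf x$ a *subsolution at $i$* if $\mathsf x_i\preceq T_{\mathsf c}(\mathsf x)_i$.

**Lemma 6 (Comparison).** *Let $1\le j_0\le j_1\le\infty$. Suppose that $\mathsf x_i\preceq\mathsf z_i$ for $j_0-r\le i<j_0$, and that $\mathsf x$ is a subsolution for $j_0\le i<j_1+W$. Then, for $j_0\le j\le j_1$, we have $\mathsf x\preceq\mathsf Y_{\{j\}}$ on all sections $i\ge j$. In particular, $\mathsf x_j\preceq\mathsf z_j$.*

*Proof.* By induction on $j$, the initial constellation of window $j$ dominates $\mathsf x$ on $[j-r,\infty)$. Monotonicity preserves this at every iteration. ∎

The doubly exponential decay in the next lemma goes back to [1] and [14].

**Lemma 7 (Length of the Tail).** *Number the sections of a window $1,\dots,W$.*

*(i) If $\hat x>b$ and $0<b<\eta$, then some window fixed point $\mathsf Y$ has $\mathfrak B(\mathsf Y_0)\le b$, and its first index $m$ with $\mathfrak B(\mathsf Y_m)\ge\eta$ satisfies $1\le m\le\Lambda(b)+C$.*

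*(ii) If some window fixed point has $\mathfrak B(\mathsf Y_m)\ge\eta$ with $1\le m\le W+1$, then $\Lambda(\hat x)\le m+C$. Here $C$ also depends on a positive lower bound for $\mathfrak B(\mathsf c)$.*

*Proof.* Write $b_i=\mathfrak B(\mathsf Y_i)$.

(i) Take the first window with $b_1>b$. By (2), $q^2b_i\le(q^2b_{i+r})^p$ for $1\le i\le W$. If $1+kr<m$, it follows that $b<b_1\le e^{-p^k}$. This bounds $m$.

(ii) Put $c_0=\mathfrak B(\mathsf c)\gamma^{-2p}$. By (2), $c_0b_i\ge(c_0b_{i+r})^p$ for $1\le i\le W$. Hence $\hat x\ge b_1\ge(c_0\eta)^{p^k}$ with $k=\lceil(m-1)/r\rceil$. ∎

**Definition 8 (Standing Front).** A *standing front* for $\mathsf c$ is a nondecreasing constellation $\phi$, not identically $\mathsf 0$, such that $\phi_i\to\mathsf 0$ as $i\to-\infty$ and $\phi_i=T_{\mathsf c}(\phi)_i$ whenever $\phi_i\ne\mathsf 0$. □

**Lemma 9 (Fronts as Limits).** *Let $\mathsf c_l\to\mathsf c$, $m_l\ge1$ and $n_l\to\infty$. Let $\mathsf Y^l$ be nondecreasing and fixed by $T_{\mathsf c_l}$ on $(-m_l,n_l]$. Suppose that $\mathfrak B(\mathsf Y^l_{-1})\le\eta\le\mathfrak B(\mathsf Y^l_0)$ and $\mathfrak B(\mathsf Y^l_{-m_l})\to0$. Then a subsequence converges pointwise to a standing front for $\mathsf c$.*

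*Proof.* Pass to a subsequence with $\mathsf Y^l\to\phi$ and $m_l\to m\le\infty$. Then $\phi$ is fixed by $T_{\mathsf c}$ for $i>-m$ and equals $\mathsf 0$ for $i\le-m$. If $m=\infty$, its limit at $-\infty$ is an uncoupled fixed point with $\mathfrak B\le\eta$. By (2), that limit is $\mathsf 0$. ∎

### B. The Erasure Channel

The first lemma, proved in Appendix A, says that a transition cannot end at $y_u$. This is why its width stays bounded.

**Lemma 10 (Height of a Front).** *Let $\epsilon<1$. Suppose that $x$ is nondecreasing, that $x_{-1}\le\eta\le x_0$, and that $x_i=T_\epsilon(x)_i$ for $i\ge0$. Then $\epsilon>\epsilon_0$ and $x_i\to y_s(\epsilon)$ as $i\to\infty$.*

**Lemma 11 (Critical Front).** *We have $\epsilon_{\rm c}>\epsilon_0$. There is a standing front $\phi$ for $\epsilon_{\rm c}$, and a $\mu>0$, such that $0\le y_{\rm c}-\phi_i\le Ce^{-\mu i}$ for $i\ge0$.*

*Proof.* For $\epsilon_{\rm c}<\epsilon<1$, run BP on the half-line $i\ge1$. The limit is nondecreasing. It is nonzero, because it dominates the limit on every finite chain. Its value at $+\infty$ is a positive fixed point of $f$, and so exceeds $\eta$.

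Shift the first entry that is at least $\eta$ to the origin, and let $\epsilon\downarrow\epsilon_{\rm c}$. Lemma 9 gives a front $\phi$. Lemma 10 gives $\epsilon_{\rm c}>\epsilon_0$ and $\phi_i\to y_{\rm c}$. The convergence is exponential because $\phi_i\ge f(\phi_{i-r})$ and $f'(y_{\rm c})<1$. ∎

Fix an interval $\mathscr E=[\epsilon_{\rm c}-\Delta_0,\epsilon_{\rm c}]\subset(\epsilon_0,1)$. Since $|\lambda_\epsilon-\lambda|\le C\Delta$ on $\mathscr E$,

$$\frac1{\lambda_\epsilon}\ln\frac1\Delta=\frac1\lambda\ln\frac1\Delta+O(1).\tag{3}$$

The map $g^{1/p}$ is $q$-Lipschitz in the supremum norm. Hence, if $x'\le x\le x'+t$ on $[i-r,i+r]$, then

$$g(x)_i-g(x')_i\le pq\,t\sqrt{g(x)_i}.\tag{4}$$

Put $G_0=(2pq)^{-2}$ and $C_1=(2pq)^3$.

**Lemma 12 (Blocking).** *Let $t>0$ and $x:(-\infty,n]\to[0,1]$. Suppose that, for some integer $i_0$,*

- *$x_i\le t$ for $i\le i_0$;*
- *$T_\epsilon(x)_i\ge x_i-t/2$ for $i_0<i\le n-r$;*
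- *the maximum of $x$ exceeds $t$ and is attained at an index at most $n-r$.*

*Then $\epsilon_{\rm c}-\epsilon\le C_1t$.*

*Proof.* We may assume $\epsilon'=\epsilon+C_1t\le1$. Let $\bar x_i=\sup_{j\le\min\{i,n\}}x_j$. If $\bar x_i>t$, then $\bar x_i=x_j$ for some $i_0<j\le\min\{i,n-r\}$. Therefore

$$T_\epsilon(\bar x)_i\ge T_\epsilon(\bar x)_j\ge T_\epsilon(x)_j\ge\bar x_i-t/2 .$$

Let $\psi=(\bar x-t)_+$, $G=g(\bar x)_i$ and $G'=g(\psi)_i$. If $G\le G_0$, then (4) gives $G-G'\le t/2$. Otherwise, $C_1t\le1$ gives $G'\ge G_0/2$, and so $G-G'\le pqt\le C_1tG'$. In both cases $\epsilon'G'\ge\epsilon G-t/2$. Thus $\psi$ is a subsolution for $\epsilon'$ everywhere.

Now $\psi$ is nonzero, vanishes for $i\le i_0$, and is constant for $i\ge n$. The reflected sequence $\psi_{\min\{i,\,2(n+r)-i\}}$ is therefore a nonzero subsolution with finite support. BP stays above it on any chain containing that support. Hence $\epsilon'\ge\epsilon_{\rm c}$. ∎

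The exponent $\lambda$ enters through two barriers. Combinations of exponentials of this kind are a standard device for travelling waves [15]. Given $\epsilon\in\mathscr E$, a fixed $0<\mu\le\min_{\mathscr E}\lambda_\epsilon$, and integers $k<n$, set

$$\omega_i=e^{\lambda_\epsilon(i-n)},\qquad\rho_i=e^{-\mu(i-k)}+\tfrac12e^{\mu(i-n)},$$

$$w_i^\pm=\omega_i\big(1\pm e^{-\mu(i-k)}\mp\tfrac12e^{\mu(i-n)}\big).$$

**Lemma 13 (Barriers).** *There is an $a\in(0,1]$ such that the following holds for all sufficiently small $\beta>0$, uniformly in $\epsilon,k,n$. If $|x_i-y_s(\epsilon)|\le\beta\rho_i$ for $k-r\le i\le n$, then for $k\le i\le n-r$,*

$$T_\epsilon(x-\beta w^+)_i\ge T_\epsilon(x)_i-\beta w_i^+,$$

$$T_\epsilon(x+\beta w^-)_i\ge T_\epsilon(x)_i+\beta w_i^-+a\beta\,\omega_i\rho_i .$$

*Proof.* Choose $a$ so that $\sigma_\epsilon\hat K(\lambda_\epsilon-\mu)\le1-2a$ and $\sigma_\epsilon\hat K(\lambda_\epsilon+\mu)\ge1+2a$ on $\mathscr E$. Then

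$$\pm(w^\pm-\sigma_\epsilon Kw^\pm)_i\ge2a\,\omega_i\rho_i .$$

On $[k-r,n]$ we have $|w_i^\pm|\le C\omega_i$, $\omega_i\le2\rho_i$ and $\rho_i\le C$. The map $T_\epsilon$ is polynomial, and its derivative at the constant sequence $y_s$ is $\sigma_\epsilon K$. Hence

$$T_\epsilon(x\mp\beta w^\pm)_i-T_\epsilon(x)_i=\mp\beta\sigma_\epsilon(Kw^\pm)_i+O(\beta^2\omega_i\rho_i).$$

For small $\beta$, the error is at most $a\beta\omega_i\rho_i$. ∎

The first barrier turns a window fixed point with a long plateau into an obstacle for BP. The second turns the critical front into an obstacle for the WD. The two resulting propositions are proved in Appendices B and C.

**Proposition 14 (Sufficient Window).** *If $0<\Delta\le\Delta_0$ and $\hat x>\delta$, then $W\le W_0+C$.*

**Proposition 15 (Necessary Window).** *If $\Delta>0$ is sufficiently small and $\hat x\le\delta\le\bar\delta$, then $W\ge W_0-C$.*

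*Discussion:* The factor $\Delta$ inside $\Lambda(\delta\Delta)$ is a form of error propagation. Erasures left in finished sections act on the next window. If their rate exceeds a certain power of $\Delta$, they accumulate until decoding collapses. So the decoder must reach that smaller rate even when the target is modest. This produces the factor $W^\kappa$. □

*Proof of Theorem 4.* The propositions prove (a) for small $\Delta$. When $\Delta$ is bounded away from zero, $W_0=\Lambda(\delta)+O(1)$. Sufficiency then follows from Proposition 14 and the monotonicity of $\hat x$ in $\epsilon$. Necessity follows from Lemma 7(ii) with $m=W+1$.

For (b), write

$$e^{\lambda(W_0-W)}=\frac\Gamma\Delta\,S^\kappa,\qquad S=\frac{\ln(e/(\delta\Delta))}{W+\ln(1/\delta)} .$$

If $\Delta\ge\Gamma$, then $\Delta\ge e^{-\lambda W}$, so $S\le C$. By (a), the target is met at $\Delta=C'\Gamma$ for a large constant $C'$, provided that $C'\Gamma\le\epsilon_{\rm c}/2$. If that proviso fails, the upper bound is trivial.

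If $\Delta\le\min\{1,\Gamma\}$, then $S\ge c$. This is clear when $\ln(1/\delta)\ge W$. Otherwise the numerator of $S$ is at least $\max\{1,\lambda W-\kappa\ln2W\}\ge cW$. By (a), the target is missed at $\Delta=c'\min\{1,\Gamma\}$ for a small constant $c'$. ∎

### C. General BMS Channels

Lemma 12 paid for a small error with a slightly worse channel. This is harder for densities, because a worse channel may give no margin at large log-likelihood ratios. We need two statements, proved in Appendices D and E. A density has *full support* if its support contains $\mathbb R$.

**Lemma 16 (Reduction to Full Support).** *If $\mathsf c\prec\mathsf c'$, there is a channel $\tilde{\mathsf c}\prec\mathsf c'$ with full support such that $\hat x(\mathsf c)\le\hat x(\tilde{\mathsf c})^{1/2}$ for every $W$.*

**Proposition 17 (Fronts Block BP).** *Suppose that $\mathsf c$ has full support and has a standing front. If $\mathsf c\prec\mathsf c'$, then BP fails on $\mathsf c'$ for some $L$.*

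*Proof of Theorem 5.* Necessity in (a) is Lemma 7(ii) with $m=W+1$. For sufficiency we may assume that $\mathsf c$ has full support, by Lemma 16 and $\Lambda(\delta^2)=\Lambda(\delta)+O(1)$.

Suppose that the target is missed along a sequence $(W_l,\delta_l)$ with $W_l-\Lambda(\delta_l)\to\infty$. Apply Lemma 7(i) with $b_l=\min\{\delta_l,1/W_l\}$. Then $b_l\to0$ and $W_l-m_l\to\infty$. After shifting $m_l$ to the origin, Lemma 9 gives a standing front for $\mathsf c$. By Proposition 17, this contradicts the hypothesis on $\mathsf c'$.

For (b), the BP limit on a finite chain is a subsolution everywhere and equals $\mathsf 0$ for $i\le0$. By Lemma 6, its largest Bhattacharyya parameter $\beta$ is at most $\eta$. By (2), $\beta\le(q\beta)^p$, so $\beta=0$.

Finally, (b) gives $h^{\rm WD}\le h^{\rm BP}$. For the reverse inequality in the limit, apply (a) to $\mathsf c_h\prec\mathsf c_{h'}$ with $h<h'<h^{\rm BP}$. ∎

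## V. Numerical Values

Write $\sigma=\sigma_{\epsilon_{\rm c}}$. Since $\hat K(\lambda)<e^{\lambda r}$, we have $\lambda r>\ln(1/\sigma)$. The constant $\mathsf B$ of [1] is a sum of four positive terms, one of which is at least $1/\ln(1/\sigma)$. Hence $1/(\mathsf Br)<\lambda$ for every ensemble. A second term obeys the same bound with $\sigma$ evaluated at the MAP threshold.

For $(d_l,d_r)=(3,6)$, the thresholds tabulated in [1] give $\epsilon_{\rm c}\approx0.4881$, $y_{\rm c}\approx0.432$ and $\sigma\approx0.477$. The resulting exponents are as follows. The last column uses only the two terms of $\mathsf B$ just mentioned.

| $\gamma$ | $\lambda$ | $\kappa$ | exponent in (1) |
|---|---|---|---|
| 2 | 1.83 | 2.64 | at most 0.37 |
| 3 | 1.10 | 3.18 | at most 0.19 |
| 4 | 0.80 | 3.47 | at most 0.13 |

## VI. Conclusions

On the BEC, we have determined the threshold loss of windowed decoding up to a constant factor, and the required window up to an additive constant. On BMS channels, we have shown that the loss vanishes as the window grows, and that the target enters the window size through the same term $\Lambda(\delta)$.

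Theorem 5 gives no rate of convergence in $W$. An analogue of Theorem 4(b) would seem to require control of the stability of uncoupled fixed points on general channels, and it remains open. Our additive constants rely on compactness and are not explicit. As in [1], the results concern density evolution with unlimited iterations per window.

## Appendix A: Proof of Lemma 10

The limit $y$ of $x_i$ is a fixed point of $f$ with $y\ge\eta$. Hence $\eta<y<1$, and $x_{-1}<y$. For $i\ge-1$, the inequality $x_i<y$ implies $x_{i+1}=T_\epsilon(x)_{i+1}<f(y)=y$. So $x$ is not eventually constant.

Suppose that the conclusion fails. Then $f(u)\le u$ on $[0,y]$. Put $s_i=x_{i+r}-x_{i-r}$. Expanding around the constant sequence with value $x_i$ gives

$$x_i=f(x_i)+f'(x_i)(Kx-x)_i+O(s_i^2).$$

Since $f'(y)>0$, we get $(x-Kx)_i\le Cs_i^2$ for large $i$. By telescoping,

$$\sum_{i\ge n}(x-Kx)_i=\sum_{k=1}^rK_k\sum_{j=0}^{k-1}(x_{n+j}-x_{n+j-k})\ge K_r(x_{n+r-1}-x_{n-r}).$$

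Let $S_n=\sup_{i\ge n}(x_{i+r-1}-x_{i-r})$. Then $s_i\le2S_n$ for $i\ge n$, and $\sum_{i\ge n}s_i\le2r(y-x_{n-r})$. Applying the last display at every index from $n$ onward gives

$$K_rS_n\le4rC\,(y-x_{n-r})\,S_n .$$

For large $n$ this forces $S_n=0$, a contradiction. ∎

## Appendix B: Proof of Proposition 14

Let $b=\min\{\delta,\eta\Delta/(2C_1)\}$, and take $Y$ and $m$ from Lemma 7(i). Then $m\le\Lambda(\delta\Delta)+C$. Shift $m$ to the origin, so that the window becomes $(-m,W']$ with $W'=W-m$. By (3), it suffices to show that $\Delta\le Ce^{-\lambda_\epsilon W'}$. We may assume that $W'$ exceeds any given constant.

*i) The plateau.* Choose $\eta'>0$ so that $f'$ is bounded away from $1$ from above on $[y_s-\eta',y_s]$, uniformly on $\mathscr E$. There is a constant $N_1$ such that $Y_{N_1}\ge y_s-\eta'$ whenever $W'\ge N_1$. Otherwise, a pointwise limit of counterexamples would satisfy the hypotheses of Lemma 10 and stay below $y_s-\eta'$.

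Inside the window, $f(Y_{i-r})\le Y_i\le f(Y_{i+r})$. As in [1], we iterate these bounds, from $N_1$ and from the right boundary respectively. For some constant $0<\mu\le\min_{\mathscr E}\lambda_\epsilon$, this gives

$$|Y_i-y_s|\le C\big(e^{-\mu i}+e^{-\mu(W'-i)}\big),\qquad0\le i\le W'.$$

*ii) Removing the right boundary.* Fix $\beta$ as in Lemma 13, and let $\beta'=\frac\beta8\min_{\mathscr E}e^{-\lambda_\epsilon r}$. Choose a constant $k\ge r$ so large that, with $n=W'-k$, we have $|Y_i-y_s|\le\beta'\rho_i$ on $[k-r,n]$. Define

$$x_i=\begin{cases}Y_i,&i<k,\\ Y_i-\beta w_i^+,&k\le i\le n.\end{cases}$$

Since $w^+\ge0$ on $[k-r,n]$, Lemma 13 shows that $x$ is a subsolution on $[k,n-r]$. For $-m<i<k$, inequality (4) gives $T_\epsilon(x)_i\ge x_i-C_2e^{-\lambda_\epsilon n}$ with a constant $C_2$.

On $(n-r,n]$ we have $\rho_i\le1$ and $\beta w_i^+\ge4\beta'$, so $x_i\le y_s-3\beta'$. At the midpoint of $[k,n]$, $x_i-y_s\to0$ as $W'\to\infty$. Thus the maximum of $x$ exceeds $\eta$ and is attained at an index at most $n-r$.

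*iii) Blocking.* Apply Lemma 12 with $i_0=-m$ and $t=\max\{b,2C_2e^{-\lambda_\epsilon n}\}$. It gives $\Delta\le C_1t$. Since $C_1b<\Delta$, we conclude that $\Delta\le2C_1C_2e^{-\lambda_\epsilon n}$. ∎

## Appendix C: Proof of Proposition 15

Take $\phi$ and $\mu$ from Lemma 11, decreasing $\mu$ if necessary so that Lemma 13 applies. Shift $\phi$ so that $\phi_0\le\epsilon_{\rm c}G_0<\phi_1$. Fix $\sigma_1$ with $\max\{\frac12,\sigma_{\epsilon_{\rm c}}\}<\sigma_1<1$, and set

$$t=\frac\Delta{1-\sigma_1},\qquad\psi=(\phi-t)_+ .$$

For small $\Delta$, we have $T_{\epsilon_{\rm c}}(\psi)_i\ge\phi_i-\sigma_1t$ outside a fixed interval $[1,N]$. For $i\le0$ this follows from (4), or is trivial if $\phi_i=0$. For large $i$ it holds because the row sums of the derivative are close to $\sigma_{\epsilon_{\rm c}}$. Since $T_\epsilon\ge T_{\epsilon_{\rm c}}-\Delta$, there is a constant $C_3$ such that

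$$T_\epsilon(\psi)_i\ge\begin{cases}\psi_i,&i\notin[1,N],\\ \psi_i-C_3\Delta,&i\in[1,N].\end{cases}\tag{5}$$

We will repair the deficit on $[1,N]$ by adding a small nonnegative sequence $u$. All values will stay below $\bar y=(1+y_{\rm c})/2$. In that range, for $|i-j|=1$,

$$\frac{\partial T_\epsilon(x)_i}{\partial x_j}\ge\epsilon p\,(x_i/\gamma)^{p-1}\,q(1-\bar y)^{q-1}K_1 .$$

Hence there is a constant $c_1\in(0,1]$ such that

$$T_\epsilon(\psi+u)_i\ge T_\epsilon(\psi)_i+2c_1\psi_i^{p-1}u_j,\qquad|i-j|=1.\tag{6}$$

*i) Repair from the right boundary.* Fix a small $\beta$ as in Lemma 13. Choose a constant $k>N$ with $y_{\rm c}-\phi_i\le\frac\beta2e^{-\mu(i-k)}$ for $i\ge k-r$. Let $n$ be the largest integer with $e^{-\lambda_\epsilon n}\ge C_4\Delta$, where $C_4$ is a large constant.

For $i\le n$ we have $\Delta\le e^{-\mu(i-k)}/C_4$. Also $|y_s(\epsilon)-y_{\rm c}|\le C\Delta$. So $\psi$ satisfies the hypothesis of Lemma 13 if $C_4$ is large. For small $\Delta$, $n$ is large, and $w^-$ is positive on $[k,n]$ and negative on $[k-r,k)$. Define

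$$u_i=\begin{cases}\beta w_i^-,&k<i\le n,\\ \beta w_k^-+a\beta\omega_k,&i=k,\\ c_1\psi_i^{p-1}u_{i+1},&1\le i<k,\\ 0,&\text{otherwise.}\end{cases}$$

Then $u\ge\beta w^-$ on $[k-r,n]$. By Lemma 13, (5) and $\rho_k\ge1$, the sequence $x=\psi+u$ is a subsolution on $[k,n-r]$.

For $1\le i<k$, we have $u_i\ge ce^{-\lambda_\epsilon n}$ with $c$ independent of $C_4$. Thus $u_i\ge C_3\Delta$ for large $C_4$, and (5) and (6) give

$$T_\epsilon(x)_i\ge\psi_i-C_3\Delta+2u_i\ge x_i .$$

For $i\le0$, (5) applies directly. So $x$ is a subsolution on $(-\infty,n-r]$, and it vanishes far to the left.

Translate $x$ far enough along the chain and apply Lemma 6. In the coordinates of $x$, every window ending at or before $n-r$ has a fixed point that dominates $x$ within the window.

Fix $i_1$ with $\phi_{i_1}>\max\{\eta,\bar\delta\}$. For small $\Delta$, the value $x_{i_1}$ also exceeds $\max\{\eta,\bar\delta\}$, and $i_1\le n-r$. Put $m=W-n+r+i_1$. If $m\le1$, the window starting at $i_1$ gives $\hat x>\bar\delta$, contrary to assumption. So $i_1$ is the $m$th section of the window ending at $n-r$. By Lemma 7(ii) and (3),

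$$W\ge\frac1\lambda\ln\frac1\Delta+\Lambda(\hat x)-C.\tag{7}$$

*ii) Repair from the left boundary.* We claim that $\hat x<\Delta^{1/k_0}$ for a constant $k_0\ge2$ and all small $\Delta$. Suppose not. Put $b=\frac13\Delta^{1/k_0}$, and choose $j$ with $\phi_j\le b<\phi_{j+1}$. For small $\Delta$ we have $j\le0$ and $t\le b/2$, so $\psi_i\ge\phi_i/2$ for $i>j$. Now define

$$u_j=b,\qquad u_i=c_1\psi_i^{p-1}u_{i-1}\quad(j<i\le N),$$

and $u_i=0$ elsewhere.

By (2), $\ln(1/\phi_i)\ge\frac32\ln(1/\phi_{i+r})$ once $\phi_{i+r}$ is small. Summing geometric series gives

$$\sum_{i=j+1}^N\ln\frac1{\phi_i}\le C\ln\frac1b .$$

Since $\phi_i\le y_{\rm c}<1$, we also have $c_1\psi_i^{p-1}\ge\phi_i^{C}$ for $i>j$. Therefore $u_i\ge u_N\ge b^{C_5}$ on $(j,N]$, where $C_5\ge1$ does not depend on $k_0$. Take $k_0=2C_5$. Then $u_N\ge C_3\Delta$ for small $\Delta$.

By (5) and (6), $x=\psi+u$ is a subsolution on $(j,\infty)$. For $i\le j$ we have $x_i\le2b<\hat x$. The erasure probabilities $z_i$ increase to $\hat x$, so Lemma 6 applies to a distant translate of $x$, with $j_1=\infty$. It gives $\hat x\ge y_{\rm c}-t>\bar\delta$. This contradiction proves the claim.

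We now have $\delta\Delta\ge\hat x^{1+k_0}$, and hence $\Lambda(\delta\Delta)\le\Lambda(\hat x)+C$. Together with (7), this proves the proposition. ∎

## Appendix D: Proof of Lemma 16

For $0\le\tau<1$, let

$$\nu_{\mathsf x}(\tau)=\mathbb E\frac{D^2}{1-\tau D^2}.$$

Write $\mathsf x\sqsubseteq\mathsf y$ if $\nu_{\mathsf x}\ge\nu_{\mathsf y}$. This is a form of the less-noisy order, whose compatibility with the node operations is known [16], [17]. We verify what we need.

Mixtures and weak limits clearly preserve $\sqsubseteq$. Check nodes preserve it because

$$\nu_{\mathsf x\boxast\mathsf y}(\tau)=\mathbb E_{\mathsf y}\big[D^2\,\nu_{\mathsf x}(\tau D^2)\big].$$

For variable nodes, consider a $\pm1$ input whose prior mean has square $\tau$. Its minimum mean-square error through $\mathsf x$ is $(1-\tau)\big(1-(1-\tau)\nu_{\mathsf x}(\tau)\big)$. The error through $\mathsf x\circledast\mathsf y$ is the average of this quantity over the posterior given by $\mathsf y$. So $\circledast$ preserves $\sqsubseteq$ as well.

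Thus $\mathsf c\sqsubseteq\tilde{\mathsf c}$ implies the same relation between the corresponding densities $\mathsf z_j$. Since

$$1-\nu_{\mathsf x}(0)\le\mathfrak B(\mathsf x)\le\sqrt{1-\nu_{\mathsf x}(0)},$$

it implies $\hat x(\mathsf c)\le\hat x(\tilde{\mathsf c})^{1/2}$.

To construct $\tilde{\mathsf c}$, let $\mathsf c''=(\mathsf c+\mathsf c')/2$. The function $d^2/(1-\tau d^2)-d^2$ is convex and nondecreasing on $[0,1]$. Since $\mathsf c\prec\mathsf c''$, it follows that

$$\nu_{\mathsf c}(\tau)-\nu_{\mathsf c''}(\tau)\ge\mathbb E_{\mathsf c}D^2-\mathbb E_{\mathsf c''}D^2>0\qquad\text{for all }\tau .$$

Let $\mathsf k$ be a nonzero restriction of $\mathsf c''$ to a bounded symmetric interval, and let $\mathsf g$ be the density of a Gaussian channel. For $0<s\le1$, set

$$\tilde{\mathsf c}=\mathsf c''+s(\mathsf k\circledast\mathsf g-\mathsf k).$$

This density has full support, and $\tilde{\mathsf c}\preceq\mathsf c''\prec\mathsf c'$. Moreover,

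$$\nu_{\tilde{\mathsf c}}(\tau)-\nu_{\mathsf c''}(\tau)\le s\int\sinh^2(X/2)\,d(\mathsf k\circledast\mathsf g),$$

and the integral is finite. Hence $\mathsf c\sqsubseteq\tilde{\mathsf c}$ for small $s$. ∎

## Appendix E: Proof of Proposition 17

For $\theta\in\mathbb R$ and $u\in[0,1]$, define

$$F_{\mathsf x}(\theta)=\mathbb E\min\{1,e^{\theta-X}\},\qquad R_{\mathsf x}(u)=1-\mathbb E\max\{u,D\}.$$

Checking binary symmetric channels and averaging gives

$$e^{-\theta/2}F_{\mathsf x}(\theta)=\frac{R_{\mathsf x}(u)}{\sqrt{1-u^2}},\qquad u=\tanh(|\theta|/2).\tag{8}$$

In particular, the left side is even in $\theta$.

We have $\mathsf x\preceq\mathsf y$ if and only if $R_{\mathsf x}\le R_{\mathsf y}$ [13, Ch. 4]. The functions $R_{\mathsf x}$ are exactly the concave functions with slopes in $[-1,0]$ that vanish at $1$. So $\min\{R_{\mathsf x},R_{\mathsf y}\}$ belongs to a density, which we denote $\mathsf x\wedge\mathsf y$. Directly from the definitions,

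$$F_{\mathsf x\circledast\mathsf y}(\theta)=\mathbb E_{\mathsf y}F_{\mathsf x}(\theta-X),\tag{9}$$

$$(R_{\mathsf x\boxast\mathsf y}-R_{\mathsf x'\boxast\mathsf y})(u)=\mathbb E_{\mathsf y}\big[D\,(R_{\mathsf x}-R_{\mathsf x'})(u/D);\ D>u\big].\tag{10}$$

We measure how much better $\mathsf y$ can be than $\mathsf x$ by

$$\varrho(\mathsf x,\mathsf y)=\sup_\theta e^{-\theta/2}\big(F_{\mathsf x}(\theta)-F_{\mathsf y}(\theta)\big).$$

This quantity is nonnegative and satisfies the triangle inequality. It also satisfies $\varrho(\mathsf x,\mathsf y)=\varrho(\mathsf x,\mathsf x\wedge\mathsf y)$ and $\varrho(\mathsf x,\mathsf 0)\le\mathfrak B(\mathsf x)$. It is continuous, because the functions in (8) are equicontinuous and bounded by $e^{-|\theta|/2}$.

Let $\phi$ be the standing front, and let $I=\{i:\phi_i\ne\mathsf 0\}$. We will prove the following.

**Claim.** *There are $\vartheta<1$, $t_0>0$, $\chi>0$, and weights $v_i\in[\chi,2]$ that converge as $i\to\infty$, with this property. If $0<t\le t_0$ and $\varrho(\phi_j,\mathsf x_j)\le tv_j$ for all $|j-i|\le r$, then*

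$$\varrho(\phi_i,T_{\mathsf c'}(\mathsf x)_i)\le\vartheta tv_i .$$

The claim is trivial for $i\notin I$. Replacing $\mathsf x_j$ by $\mathsf x_j\wedge\phi_j$, we may assume $\mathsf x\preceq\phi$. Write

$$\mathsf y_j=(A\phi)_j,\qquad\mathsf a_i=\big(A^*(\mathsf y^{\boxast q})\big)_i ,$$

and let $\mathsf y_j'$ and $\mathsf a_i'$ be the same objects for $\mathsf x$. Let $\pi_j=\mathbb P_{\mathsf y_j}(D=1)$.

*i) The weights.* The effect of a perturbation at large $\theta$ will be governed by the linear operator

$$(\mathcal Lv)_i=p\,\mathfrak B(\mathsf c)\,\mathfrak B(\mathsf a_i)^{p-1}\big(A^*(q\pi^{q-1}Av)\big)_i .$$

Let $e(\mathsf x)=\mathbb P(D<1)$ and $V(\mathsf x)=e(\mathsf x)-\mathfrak B(\mathsf x)$, and write $e_i$ and $V_i$ for their values at $\phi_i$. The functional $V$ is the expectation of a nonnegative function of $D$. Keeping only the event that exactly one input of a check has $D<1$ gives

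$$V(\mathsf y_j^{\boxast q})\ge q\pi_j^{q-1}V(\mathsf y_j).$$

Since $\mathsf c$ has full support, $\zeta=1-\mathfrak B(\mathsf c)/e(\mathsf c)$ is positive. Both $e$ and $\mathfrak B$ are multiplicative under $\circledast$. So, for $i\in I$,

$$V_i=\zeta e_i+\mathfrak B(\mathsf c)\big(e(\mathsf a_i)^p-\mathfrak B(\mathsf a_i)^p\big)\ge\zeta e_i+(\mathcal LV)_i .$$

Put $\chi=\zeta\mathfrak B(\mathsf c)(2pq)^{-3}$ and $v_i=V_i+\chi$. These weights converge, since $e_i$ and $\mathfrak B(\phi_i)$ are monotone. We have

$$(\mathcal Lv)_i\le V_i-\zeta e_i+\chi pq\,\mathfrak B(\mathsf a_i)^{p-1}.$$

If $pq\,\mathfrak B(\mathsf a_i)^{p-1}\le\frac12$, the last term is at most $\chi/2$. Otherwise $e_i\ge\mathfrak B(\phi_i)\ge\mathfrak B(\mathsf c)(2pq)^{-2}$, and the last term is at most $\zeta e_i/2$. As $V_i\le e_i$, both cases give

$$(\mathcal Lv)_i\le(1-\zeta/2)v_i,\qquad i\in I.\tag{11}$$

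We take $\vartheta=1-\zeta/4$.

*ii) The left tail.* Replace the $q$ inputs of a check one at a time. By (8) and (10), using $\sqrt{D^2-u^2}\le\sqrt{1-u^2}$, we obtain

$$F_{\mathsf y_j^{\boxast q}}(\theta)-F_{{\mathsf y_j'}^{\boxast q}}(\theta)\le tq\,(Av)_j\,P_j(u)^{q-1}e^{\theta/2}.\tag{12}$$

Here $P_j(u)$ is the larger of the probabilities of $\{D>u\}$ under $\mathsf y_j$ and $\mathsf y_j'$.

Next replace the $p$ inputs of a variable node one at a time. By (9), convolution with a density $\mathsf k$ multiplies a bound proportional to $e^{\theta/2}$ by $\mathfrak B(\mathsf k)$, and it does not increase a constant bound. Using $\mathsf a_i'\preceq\mathsf a_i$ and $P_j\le1$, we find, for any channel $\mathsf d$,

$$\varrho\big(T_{\mathsf d}(\phi)_i,T_{\mathsf d}(\mathsf x)_i\big)\le2pq\,t\,\mathfrak B(\mathsf a_i)^{p-1}.\tag{13}$$

Now $\mathfrak B(\mathsf a_i)\to0$ as $i\to-\infty$, and $T_{\mathsf c'}\succeq T_{\mathsf c}$. So (13) with $\mathsf d=\mathsf c$ proves the claim for $i<-N$, where $N$ is a constant. Assume from now on that $i\ge-N$ and $i\in I$.

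*iii) Large $|\theta|$.* Fix a small $\xi>0$. The quantity

$$H_j(u_1)=\frac{\mathbb E_{\mathsf y_j}(D-u_1)_+}{1-u_1}$$

is nonincreasing in $j$, and it tends to $\pi_j$ as $u_1\uparrow1$. The sequence $\pi_j$ is nonincreasing, so it is within $\xi$ of its limit from some index $J$ on. Choose $u_1$ with $H_j(u_1)\le\pi_j+\xi$ for $-N\le j\le J$. By monotonicity, $H_j(u_1)\le\pi_j+2\xi$ for all $j\ge-N$.

Since $R_{\mathsf y_j}-R_{\mathsf y_j'}\le2t$, Markov's inequality gives, for $u>u_1$,

$$P_j(u)\le\frac{(1-u_1)(\pi_j+2\xi)+2t}{u-u_1}.$$

This is at most $\pi_j+3\xi$ when $u$ is close to $1$ and $t$ is small, uniformly in $j\ge-N$. For the remaining $u$, the variable $\theta$ is bounded, so (12) is at most $C_\xi t$ for some constant $C_\xi$.

Passing these bounds through the variable node as in step ii), we get, for all $\theta$,

$$F_{\phi_i}(\theta)-F_{T_{\mathsf c}(\mathsf x)_i}(\theta)\le t\Big[\big((\mathcal Lv)_i+C\xi\big)e^{\theta/2}+pC_\xi\Big],$$

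where $C$ depends only on the degrees. Choose $\xi$ with $C\xi\le\zeta\chi/8$. By (11), the right side is at most $\vartheta tv_ie^{\theta/2}$ for $\theta\ge\theta_0$, where $\theta_0$ does not depend on $i$ or $t$. Evenness in (8) extends this bound on the left side to $\theta\le-\theta_0$. It remains true with $T_{\mathsf c'}$ in place of $T_{\mathsf c}$.

*iv) Bounded $\theta$.* The continuous function $F_{\mathsf c'}-F_{\mathsf c}$ is nonnegative and not identically zero. For $i\in I$, the density $\phi_i$ has full support, because $\mathsf c$ does. Since $\mathsf a_i$ contains $\phi_i^{\boxast q}$ with positive weight, it has full support too. The same holds for the limits as $i\to\infty$. By (9),

$$F_{T_{\mathsf c'}(\phi)_i}(\theta)-F_{\phi_i}(\theta)=\mathbb E_{\mathsf a_i^{\circledast p}}(F_{\mathsf c'}-F_{\mathsf c})(\theta-X)>0 .$$

By continuity and compactness, this difference is bounded below by a positive constant for $|\theta|\le\theta_0$ and all $i\ge-N$ in $I$. Apply (13) with $\mathsf d=\mathsf c'$. For small $t$, it gives $F_{T_{\mathsf c'}(\mathsf x)_i}\ge F_{\phi_i}$ on $[-\theta_0,\theta_0]$. This proves the claim.

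*v) A chain on which BP fails.* Fix $i_*\in I$, and choose $0<t\le\vartheta t_0$ with $2t<\varrho(\phi_{i_*},\mathsf 0)$. Choose $m$ so that $\mathfrak B(\phi_i)\le t\chi$ for $i\le-m$. For large $n>i_*$, run BP on $\mathsf c'$ on the sections strictly between $-m$ and $2n+m$. Write $\bar\imath=\min\{i,2n-i\}$. We show that every iterate $\mathsf x$ satisfies

$$\varrho(\phi_{\bar\imath},\mathsf x_i)\le tv_{\bar\imath}\qquad\text{for all }i.\tag{14}$$

This holds initially, and it always holds outside the chain. For the induction step, by symmetry it suffices to consider $i\le n$. Both $\phi_j$ and $v_j$ converge as $j\to\infty$. Hence, if $n$ is large, (14) and the triangle inequality give

$$\varrho(\phi_j,\mathsf x_j)\le(t/\vartheta)\,v_j\qquad\text{for all }j\le n+r .$$

The claim, applied with $t/\vartheta$, then gives (14) for the next iterate.

In particular, $\varrho(\phi_{i_*},\mathsf x_{i_*})\le2t<\varrho(\phi_{i_*},\mathsf 0)$ at every iteration. So $\mathsf x_{i_*}$ does not tend to $\mathsf 0$, and BP fails. ∎
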